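\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\unit}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ztwo}{\mathbb Z/2\mathbb Z}
\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\Aut}{Aut}
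\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Rex}{Rex}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GL}{GL}

\title{Non-pivotal Drinfeld centers with finite Brauer--Picard group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 18M15, 18M20}

\begin{document}

\begin{abstract}
We construct finite tensor categories over $\CC$ whose Drinfeld centers admit no pivotal structure, although the Brauer--Picard group is finite and the cohomology of the center vanishes in degrees $1$ through $11$. The examples include graded extensions of spherical categories. We obtain them from a general result on extensions by groups with trivial center. The corresponding question for fusion categories remains open.
\end{abstract}

\maketitle
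\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A tensor category is pivotal if its double dual functor is isomorphic to the identity as a tensor functor. Etingof, Nikshych and Ostrik conjectured that every fusion category is pivotal \cite[Conj.~2.8]{ENO05}. Lin and Zheng recently disproved this \cite{LZ26}; see \cite{LWZ26} for a simpler proof and \cite{She26} for refinements.

The Drinfeld center of their counterexample is nevertheless modular. By \cite{Shi16}, the center of a finite tensor category $\C$ is pivotal exactly when the double dual of $\C$ is conjugation by an invertible object, that is, when its class in the Brauer--Picard group $\BrPic(\C)$ is trivial. The following part of the conjecture therefore survives.

\begin{question}\label{q:main}
Is the Drinfeld center of every fusion category over $\CC$ pivotal?
\end{question}

A braided category embeds in its center, so this is the same as asking whether every braided fusion category is pivotal. Li and Ruan \cite[Thm.~5.4]{LR26} reformulate it as a condition on transparent objects of adjoint subcategories.

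Non-pivotal centers are known in the non-semisimple setting: Halbig found them among the doubles of generalised Taft algebras \cite{Hal21}. In those examples the square of the antipode rescales the skew-primitive generators, so the double dual lies in a torus of autoequivalences. This cannot produce a fusion example, since a fusion category has a finite Brauer--Picard group \cite{ENO10}. One might therefore hope to answer Question~\ref{q:main} by connecting the double dual to the identity and then invoking rigidity.

The purpose of this article is to show that rigidity does not suffice. We use graded extensions, for which Czenky, Jaklitsch, Nikshych, Plavnik, Reutter, Sanford and Yadav \cite{CJN25} developed a pivotal obstruction theory. Their obstructions concern the extension of one given pivotal structure. We construct extensions for which no pivotal structure exists anywhere in the Morita class, nor on the center.

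We fall short of answering Question~\ref{q:main} itself: the categories constructed below are not semisimple.

\subsection*{Main results}

\subsubsection*{Non-pivotal centers}
For a finite tensor category $\B$, write $H^\bullet(\B)=\Ext^\bullet_\B(\unit,\unit)$. Let $\C_n$ be the category of representations of the Hopf algebra $E(n)=\Lambda\CC^n\rtimes\Ztwo$. It is pivotal, and it is spherical when $n$ is even.

\begin{theorem}\label{thm:main}
Let $W$ be a symplectic vector space of dimension $2n\ge 2$, and let $\Gamma\subset\Sp(W)$ be a finite subgroup containing $-1$. There is a graded extension $\D_\Gamma$ of $\C_n$ with the following properties.
\begin{enumerate}
\item[(i)] The center $\Z(\D_\Gamma)$ admits no pivotal structure.
\item[(ii)] $H^\bullet(\Z(\D_\Gamma))\cong\Sym(W)^\Gamma$ as graded algebras, with $W$ in degree $1$.
\item[(iii)] If $\Sym^2(W)^\Gamma=0$, then $\BrPic(\D_\Gamma)$ is finite.
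\end{enumerate}
\end{theorem}

Products of binary icosahedral groups give the following.

\begin{corollary}\label{cor:main}
There are infinitely many Morita classes of unimodular finite tensor categories $\D$, each containing a graded extension of a spherical category, such that
\begin{enumerate}
\item[(i)] $\BrPic(\D)$ is finite, and the class of the double dual in it has order $2$;
\item[(ii)] $H^i(\Z(\D))=0$ for $1\le i\le 11$;
\item[(iii)] neither $\Z(\D)$ nor any category Morita equivalent to $\D$ is pivotal.
\end{enumerate}
\end{corollary}

\subsubsection*{Extensions by groups with trivial center}
Theorem~\ref{thm:main} is an application of a result valid for any base category. We identify $\BrPic(\C)$ with the group $\Aut^{br}(\Z(\C))$ of braided autoequivalences of the center.

\begin{theorem}\label{thm:general}
Let $\C$ be a finite tensor category and $Q\subset\BrPic(\C)$ a finite subgroup. There are a finite group $G$ with trivial center and a $G$-graded extension $\D$ of $\C$ such that the homomorphism $G\to\BrPic(\C)$, $g\mapsto\D_g$, has image $Q$. Every such extension has the following properties.
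\begin{enumerate}
\item[(i)] If $\Z(\D)$ is pivotal, then $\Z(\C)$ has a $Q$-invariant pivotal structure.
\item[(ii)] $H^\bullet(\Z(\D))\cong H^\bullet(\Z(\C))^Q$.
\item[(iii)] If the centralizer of $Q$ in $\BrPic(\C)$ is finite, then $\BrPic(\D)$ is finite.
\end{enumerate}
\end{theorem}

For $\C=\C_n$, Bontea and Nikshych \cite{BN15} proved that $\BrPic(\C_n)\cong\PSp_{2n}(\CC)\times\Ztwo$. The two factors play separate roles. The factor $\Ztwo$ preserves no pivotal structure on the center, while a finite subgroup of $\PSp_{2n}(\CC)$ removes the continuous symmetries and the low degree cohomology.

\subsection*{Outlook}
Non-semisimplicity enters the proof of Theorem~\ref{thm:main}(i) at a single point: a non-split extension forces a certain fermion to have trivial twist. A fusion category whose center contains a fermion with trivial twist for every pivotal structure would answer Question~\ref{q:main} negatively; see Remark~\ref{rem:fusion}. We do not know such a category.

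\subsection*{Organization}
Section~\ref{sec:prelim} recalls balancings, equivariantization and graded extensions. Section~\ref{sec:general} proves Theorem~\ref{thm:general}. Section~\ref{sec:examples} applies it to $\C_n$ and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Preliminaries}\label{sec:prelim}

All categories are $\CC$-linear, and tensor categories are finite with simple unit. We refer to \cite{EGNO15} for the basic theory. Groups of autoequivalences always consist of isomorphism classes.

\subsection{Balancings}
A \emph{balancing} on a braided tensor category $\B$ is a natural automorphism $\theta$ of the identity functor such that
\begin{equation}\label{eq:bal}
\theta_{X\otimes Y}=(\theta_X\otimes\theta_Y)\circ c_{Y,X}\circ c_{X,Y}.
\end{equation}
Composition with the Drinfeld isomorphism identifies balancings with pivotal structures \cite[\S8.10]{EGNO15}. A braided autoequivalence $\alpha$ \emph{preserves} $\theta$ if $\alpha(\theta_X)=\theta_{\alpha(X)}$ for all $X$. This depends only on the class of $\alpha$ in $\Aut^{br}(\B)$, and it is the notion of invariance meant in Theorem~\ref{thm:general}.

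For any tensor category $\X$, the group $\Inv(\X)$ of invertible objects is finite. So is the group $\Aut_\otimes(\id_\X)$ of tensor automorphisms of the identity, because $\phi\mapsto(\unit,\phi)$ embeds it in $\Inv(\Z(\X))$.

\subsection{Equivariantization}\label{sub:equiv}
Let a finite group $G$ act on a tensor category $\X$. The equivariantization $\X^G$ contains $\E=\Rep(G)$ as a central subcategory, with half-braiding given by the flip. Let $A\in\E$ be the algebra of functions on $G$. We use the following facts from \cite[\S4.2]{DGNO10}, none of which requires semisimplicity.

\begin{itemize}
\item The tensor category $\X$ is equivalent to the category of $A$-modules in $\X^G$. An element of $G$ acts by twisting the module structure with a translation of $A$, leaving underlying objects and morphisms unchanged.
\item A tensor autoequivalence of $\X^G$, together with a trivialization on $\E$ compatible with the central structure, is isomorphic to $\beta^G$ for a $G$-equivariant tensor autoequivalence $\beta$ of $\X$. This assignment is compatible with composition.
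\item If $\X$ and the action are braided, then $\X^G$ is braided, $\E$ centralizes it, and the braiding of $\X$ is the one induced on $A$-modules.
\end{itemize}

The forgetful functor $\X^G\to\X$ is exact and preserves projective objects, and taking $G$-invariants is exact. Hence
\begin{equation}\label{eq:coh}
H^\bullet(\X^G)\cong H^\bullet(\X)^G .
\end{equation}

\subsection{Graded extensions}\label{sub:ext}
Let $\M$ be an invertible $\C$-bimodule category. The rule
\begin{equation}\label{eq:partial}
\partial_\M(Z)\triangleright-\;\cong\;-\triangleleft Z,\qquad Z\in\Z(\C),
\end{equation}
an isomorphism of bimodule endofunctors of $\M$, defines an isomorphism of groups $\partial\colon\BrPic(\C)\to\Aut^{br}(\Z(\C))$ \cite{ENO10,DN13}.

The $G$-graded extensions of $\C$ are classified by monoidal $2$-functors from $G$ to the Brauer--Picard $2$-categorical group \cite{ENO10}, \cite[Thm.~8.5]{DN21}. The homotopy groups of the latter are $\BrPic(\C)$, $\Inv(\Z(\C))$ and $\CC^\times$. A homomorphism $G\to\BrPic(\C)$ therefore comes from an extension as soon as two successive obstructions vanish. They lie in $H^3(G,\Inv(\Z(\C)))$ and $H^4(G,\CC^\times)$, and they are natural in $G$.

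\begin{lemma}\label{lem:gradedaut}
Let $\X$ be a $G$-graded extension of $\B$. Up to isomorphism, there are finitely many grading preserving tensor autoequivalences of $\X$ whose restriction to $\B$ is isomorphic to the identity.
\end{lemma}

\begin{proof}
After choosing a trivialization on $\B$, such a functor is an automorphism of $\X$ in the $2$-groupoid of $G$-graded extensions of $\B$. By the classification above and \cite[Cor.~6.11]{CJN25}, the group $\pi$ of isomorphism classes of these automorphisms fits into an exact sequence
\[
0\longrightarrow H^2(G,\CC^\times)\longrightarrow\pi\longrightarrow Z^1(G,\Inv(\Z(\B))),
\]
where $Z^1$ denotes $1$-cocycles. Both outer groups are finite.
\end{proof}

\section{Extensions by groups with trivial center}\label{sec:general}

In Section~\ref{sub:center} we describe the center of a graded extension, and in Section~\ref{sub:exist} we construct the extensions of Theorem~\ref{thm:general}. Section~\ref{sub:descent} treats pivotal structures and Section~\ref{sub:finite} treats the Brauer--Picard group.

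\subsection{The center of a graded extension}\label{sub:center}
Let $\D=\bigoplus_{g\in G}\D_g$ be a graded extension of $\C$. Let $\X$ be the category of pairs $(Z,\gamma)$, where $Z\in\D$ and $\gamma_Y\colon Y\otimes Z\to Z\otimes Y$ is a half-braiding defined for $Y\in\C$. It is dual to $\C\boxtimes\D^{\mathrm{op}}$ with respect to the indecomposable exact module category $\D$, so it is a finite tensor category. It is graded by the nonzero components
\[
\X_h\simeq\Rex_{\C|\C}(\C,\D_h),\qquad \X_e=\Z(\C),
\]
where $\Rex_{\C|\C}$ denotes right exact bimodule functors.

The next result is due to Gelaki, Naidu and Nikshych for fusion categories \cite[Thm.~3.5]{GNN09}. We recall their argument to show that it applies in the finite case.

\begin{proposition}\label{prop:center}
There are an action $T$ of $G$ on $\X$ with $T_g(\X_h)=\X_{ghg^{-1}}$ and a tensor equivalence $\Z(\D)\simeq\X^G$. On $\X_e=\Z(\C)$ the functor $T_g$ is $\partial_{\D_g}$, and the embedding $\Z(\C)^G\subset\Z(\D)$ is braided. For $V\in\Rep(G)$ and $Z\in\Z(\D)$, the braiding $c_{V,Z}$ is the flip.
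\end{proposition}

\begin{proof}
The bimodule category $\D_g$ is invertible, and multiplication induces equivalences $\D_g\boxtimes_\C\D_h\simeq\D_{gh}$. Hence both functors
\[
\X\longrightarrow\Rex_{\C|\C}(\D_g,\D),\qquad Z\longmapsto Z\otimes-,\qquad Z\longmapsto-\otimes Z,
\]
are equivalences. There are thus an autoequivalence $T_g$ of $\X$ and isomorphisms of bimodule functors
\[
\sigma^g_{Y,Z}\colon Y\otimes Z\longrightarrow T_g(Z)\otimes Y,\qquad Y\in\D_g,
\]
natural in $Z$. The pair $(T_g,\sigma^g)$ is unique up to a unique isomorphism, and $T_g(\X_h)=\X_{ghg^{-1}}$ by comparing degrees.

Applying $\sigma^g$ twice to $Y\otimes Z\otimes Z'$ gives a tensor structure on $T_g$. Applying $\sigma^h$ and then $\sigma^g$ to $Y\otimes Y'\otimes Z$, with $Y'\in\D_h$, gives an isomorphism $T_gT_h\cong T_{gh}$. The coherence conditions for an action follow from uniqueness.

Suppose that $\gamma$ is extended to a half-braiding on all of $\D$. Its restriction to $\D_g$ is an isomorphism of bimodule functors. It therefore equals $(u_g\otimes\id)\circ\sigma^g$ for a unique isomorphism $u_g\colon T_g(Z)\to Z$ in $\X$. The hexagon axiom for the half-braiding says exactly that $(u_g)_{g\in G}$ is an equivariant structure. This gives $\Z(\D)\simeq\X^G$.

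The description of $T_g$ on $\X_e$ is \eqref{eq:partial}. Finally, $c_{Z',Z}$ is the half-braiding of $Z$ evaluated on the underlying object of $Z'$. If that object lies in $\C$, this is $\gamma$, and if it is a multiple of $\unit$, this is the flip.
\end{proof}

\subsection{Existence}\label{sub:exist}
Killing cohomology classes by passing to a finite cover is a standard device, familiar from the study of anomalies \cite{Tac20}.

\begin{lemma}\label{lem:cover}
Let $K$ be a finite group.
\begin{enumerate}
\item[(i)] Let $x\in H^i(K,M)$ with $i\ge2$, where $M$ is a finite $K$-module or the trivial module $\CC^\times$. There is a surjection of finite groups $K'\to K$ under which $x$ pulls back to zero.
\item[(ii)] There is a surjection $K'\to K$ from a finite group with trivial center.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A class in $H^i(K,\CC^\times)$ is killed by $|K|$, so it comes from a finite group of roots of unity. We may thus assume that $M$ is finite. Choose a surjection onto $K$ from a free profinite group $F$ of finite rank. Then $H^i(F,M)=0$ for $i\ge2$, and this group is the direct limit of the groups $H^i(F/N,M)$, where $N$ runs over the open normal subgroups of $F$ contained in the kernel \cite[Ch.~I]{Ser97}. Hence $x$ vanishes on some $F/N$.

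(ii) Choose a prime $p$ not dividing $|K|$, and let $V$ be the augmentation ideal of $\mathbb F_p[K]$. The group $K$ acts on $V$ faithfully and without nonzero fixed vectors. So $K'=V\rtimes K$ has trivial center.
\end{proof}

\begin{proposition}\label{prop:exist}
For every finite subgroup $Q\subset\BrPic(\C)$ there are a finite group $G$ with trivial center and a $G$-graded extension of $\C$ whose homomorphism $G\to\BrPic(\C)$ has image $Q$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cover}(i), the degree $3$ obstruction of Section~\ref{sub:ext} vanishes on a finite cover $G_1\to Q$. Choose a trivialization of it. The resulting degree $4$ obstruction vanishes on a further cover $G_2\to G_1$, so we obtain a monoidal $2$-functor on $G_2$. Pull it back along a surjection $G\to G_2$ provided by Lemma~\ref{lem:cover}(ii).
\end{proof}

\subsection{Descent of pivotal structures}\label{sub:descent}

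\begin{proposition}\label{prop:descent}
Let a finite group $G$ with trivial center act on a braided tensor category $\B$ by braided autoequivalences. If $\B^G$ has a balancing, then $\B$ has a balancing preserved by $G$.
\end{proposition}

\begin{proof}
Let $\theta$ be a balancing on $\B^G$. The subcategory $\E=\Rep(G)$ is symmetric, so by \eqref{eq:bal} the restriction of $\theta$ to $\E$ is a tensor automorphism of $\id_\E$. Such an automorphism is the action of a central element of $G$, and is therefore trivial. In particular $\theta_A=\id_A$.

Since $A$ centralizes $\B^G$, we get $\theta_{M\otimes A}=\theta_M\otimes\id_A$ for every object $M$. If $M$ is an $A$-module, naturality of $\theta$ with respect to the action map shows that $\theta_M$ is $A$-linear. Thus $\theta$ defines a natural automorphism of the identity functor of the category $\B$ of $A$-modules. Equation \eqref{eq:bal} descends along the epimorphisms $M\otimes N\to M\otimes_AN$, so this automorphism is a balancing. It is preserved by $G$, because $G$ acts on $A$-modules without changing underlying objects or morphisms.
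\end{proof}

\subsection{Finiteness of the Brauer--Picard group}\label{sub:finite}

\begin{proposition}\label{prop:finite}
Let $\D$ be a $G$-graded extension of $\C$, and let $Q$ be the image of $G$ in $\BrPic(\C)$. If $Q$ has finite centralizer, then $\BrPic(\D)$ is finite.
\end{proposition}

\begin{proof}
We show that $\Aut^{br}(\Z(\D))$ is finite by passing several times to subgroups of finite index. Identify $\Z(\D)$ with $\X^G$ as in Proposition~\ref{prop:center}.

The autoequivalences fixing every simple object of $\Z(\D)$ form a subgroup of finite index, and they preserve $\E=\Rep(G)$. The group $\Aut^{br}(\E)\cong\mathrm{Out}(G)$ is finite. Hence the braided autoequivalences that are trivializable on $\E$ form a subgroup of finite index. It suffices to prove that the group $K$ of isomorphism classes of pairs $(\alpha,\iota)$ is finite, where $\alpha$ is a braided autoequivalence and $\iota$ is a trivialization of $\alpha|_\E$.

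The central structure of $\E$ is given by the braiding of $\Z(\D)$, so it is respected by $\alpha$. By Section~\ref{sub:equiv}, the pair $(\alpha,\iota)$ comes from a $G$-equivariant tensor autoequivalence $\beta$ of $\X$. The pairs for which $\beta$ fixes every simple object of $\X$ form a subgroup $K'\subset K$ of finite index.

For a pair in $K'$, the functor $\beta$ preserves the grading, so it restricts to $\X_e=\Z(\C)$. The restriction is braided, because $\alpha$ is braided on $\Z(\C)^G$. It commutes with each $T_g$ up to isomorphism, because $\beta$ is equivariant. We obtain a homomorphism from $K'$ to the centralizer of $Q$. Its kernel $K''$ has finite index by hypothesis.

By Lemma~\ref{lem:gradedaut}, only finitely many isomorphism classes of tensor functors $\beta$ arise from $K''$. An equivariant structure on a given $\beta$ is a family of tensor isomorphisms $\beta T_g\cong T_g\beta$ indexed by $g\in G$. There are finitely many such families, since $\Aut_\otimes(\id_\X)$ is finite. So $K''$ is finite.
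\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Existence is Proposition~\ref{prop:exist}, and (iii) is Proposition~\ref{prop:finite}.

For (i), a balancing on $\Z(\D)$ restricts to the braided subcategory $\Z(\C)^G$. By Proposition~\ref{prop:descent}, $\Z(\C)$ has a balancing preserved by all $T_g=\partial_{\D_g}$, that is, by $Q$.

For (ii), the unit object lies in the direct summand $\X_e$ of $\X$, so $H^\bullet(\X)=H^\bullet(\Z(\C))$. Isomorphic tensor functors act in the same way on this algebra, so $G$ acts through $Q$. Now apply \eqref{eq:coh}.
\end{proof}

\section{Construction of the examples}\label{sec:examples}

In Section~\ref{sub:fermion} we attach an autoequivalence to a fermion and determine which balancings it preserves. Section~\ref{sub:En} describes the center of $\C_n$, and Section~\ref{sub:proof} completes the proofs.

\subsection{Fermions}\label{sub:fermion}

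\begin{definition}
A \emph{fermion} in a braided tensor category $\B$ is an object $\chi$ with $\chi\otimes\chi\cong\unit$ and $c_{\chi,\chi}=-\id$.
\end{definition}

A fermion generates a copy of the category of super vector spaces. We can therefore fix associative isomorphisms $m_{a,b}\colon\chi^a\otimes\chi^b\to\chi^{a+b}$ for $a,b\in\Ztwo$, where $\chi^0=\unit$ and $\chi^1=\chi$. They satisfy
\begin{equation}\label{eq:m}
m_{b,a}\circ c_{\chi^a,\chi^b}=(-1)^{ab}\,m_{a,b}.
\end{equation}
The double braiding with $\chi$ is an involutive tensor automorphism of $\id_\B$. Its eigenspaces give a grading $\B=\B_0\oplus\B_1$, in which the double braiding is $(-1)^a$ on $\B_a$. We have $\chi\in\B_0$. If $\B$ is a Drinfeld center, then $\B_1\neq0$, because a center has no nontrivial transparent simple objects.

The functor in the next lemma is a simple current autoequivalence; compare \cite{EM22} for the semisimple case.

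\begin{lemma}\label{lem:upsilon}
Let $\chi$ be a fermion with $\B_1\ne0$. The assignment $\Upsilon(X)=\chi^a\otimes X$ for $X\in\B_a$ defines a braided autoequivalence of $\B$ that is the identity on $\B_0$. It preserves a balancing $\theta$ if and only if $\theta_\chi=-1$.
\end{lemma}

\begin{proof}
For $X\in\B_a$ and $Y\in\B_b$, set
\[
J_{X,Y}=(m_{a,b}\otimes\id)\circ(\id\otimes c_{X,\chi^b}\otimes\id)\colon\ \chi^a\otimes X\otimes\chi^b\otimes Y\longrightarrow\chi^{a+b}\otimes X\otimes Y .
\]
The hexagon axioms and the associativity of $m$ show that $J$ is a tensor structure on $\Upsilon$.

Expand $J_{Y,X}\circ c_{\Upsilon(X),\Upsilon(Y)}$ by the hexagon axioms. It differs from $\Upsilon(c_{X,Y})\circ J_{X,Y}$ in two places. It contains the double braiding of $\chi^a$ with $Y$, which is $(-1)^{ab}$. It also contains $m_{b,a}\circ c_{\chi^a,\chi^b}$ in place of $m_{a,b}$, which contributes $(-1)^{ab}$ by \eqref{eq:m}. The signs cancel, so $\Upsilon$ is braided.

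For $X\in\B_1$, equation \eqref{eq:bal} gives $\theta_{\Upsilon(X)}=-\theta_\chi\,\Upsilon(\theta_X)$. This proves the last assertion.
\end{proof}

\begin{corollary}\label{cor:noinv}
If in addition $\Ext^1_\B(\chi,\unit)\neq0$, then $\Upsilon$ preserves no balancing of $\B$.
\end{corollary}

\begin{proof}
Let $\theta$ be a balancing and let $0\to\unit\to E\to\chi\to0$ be a non-split extension. Since $E$ is indecomposable, $\theta_E$ has a single eigenvalue. Hence $\theta_\chi=\theta_\unit=1$, and Lemma~\ref{lem:upsilon} applies.
\end{proof}

\subsection{The center of $\C_n$}\label{sub:En}
Fix $n\ge1$. The Hopf algebra $E(n)$ is generated by a grouplike element $s$ with $s^2=1$ and by elements $x_1,\dots,x_n$ satisfying
\[
x_ix_j=-x_jx_i,\qquad sx_i=-x_is,\qquad \Delta(x_i)=1\otimes x_i+x_i\otimes s .
\]
The element $s$ is a pivot. For even $n$, both $E(n)$ and its dual are unimodular, and $s^2=1$. So $\C_n$ is then spherical in the sense of \cite{DSPS20}; see \cite{Shi23} for the Hopf algebra criterion.

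Put $\B=\Z(\C_n)$. The Drinfeld double of $E(n)$ is generated by $E(n)$ and a second copy of $E(n)$, with generators $t,y_1,\dots,y_n$. The elements $s$ and $t$ commute, each anticommutes with all $x_i$ and $y_i$, and
\[
x_iy_j+y_jx_i=\delta_{ij}(1-st);
\]
see \cite{BN15}. The only nontrivial invertible object of $\B$ is the character $\chi$ with $\chi(s)=\chi(t)=-1$. It is the odd line of the symmetric category $\C_n$, so it is a fermion.

The double braiding with $\chi$ is the action of a nontrivial central grouplike element, and $st$ is the only one. Hence $\B_0$ is the category of modules over the quotient by $st-1$. This quotient is the Hopf algebra $E(2n)=\Lambda\rtimes\langle s\rangle$, where $\Lambda$ is the exterior algebra on the $x_i$ and $y_i$.

Set $W=\Ext^1_\B(\chi,\unit)$, and consider
\[
R=\bigoplus_{i\ge0}\Ext^i_\B(\chi^i,\unit),\qquad \xi\cdot\eta=\xi\circ(\chi^i\otimes\eta)\quad(\deg\xi=i),
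\]
where powers of $\chi$ are identified by means of $m$. The functor $\chi\otimes-$ does not change the action of $\Lambda$, and $s$ acts on $\Ext^i_\Lambda(\CC,\CC)$ by $(-1)^i$. Restriction to $\Lambda$ therefore gives isomorphisms of graded algebras
\begin{equation}\label{eq:R}
R\cong\Ext^\bullet_\Lambda(\CC,\CC)\cong\Sym(W),\qquad H^\bullet(\B)\cong\Sym^{\mathrm{even}}(W).
\end{equation}
In particular $\dim W=2n$.

A tensor autoequivalence of $\B$ fixes $\chi$ up to isomorphism, so it acts projectively on $W$. We use the following result.

\begin{theorem}[{\cite[\S6]{BN15}}]\label{thm:BN}
The space $W$ carries a symplectic form such that the projective representation $\rho$ of $\Aut^{br}(\B)$ on $W$ has image $\PSp(W)$ and kernel of order $2$.
\end{theorem}

\begin{lemma}\label{lem:action}
The kernel of $\rho$ is generated by $\Upsilon$. Under \eqref{eq:R}, an element $\alpha\in\Aut^{br}(\B)$ acts on $H^\bullet(\B)$ as either lift of $\rho(\alpha)$ to $\Sp(W)$.
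\end{lemma}

\begin{proof}
The functor $\Upsilon$ is the identity on $\B_0$, so it lies in $\ker\rho$. It is nontrivial by Corollary~\ref{cor:noinv}, since the pivotal structure of $\C_n$ induces a balancing on $\B$.

For each $\alpha$ there are exactly two isomorphisms $\alpha(\chi)\cong\chi$ compatible with $m$, and they differ by a sign. Each induces a graded algebra automorphism of $R=\Sym(W)$ extending the action of $\alpha$ on $H^\bullet(\B)$. Let $L\subset\GL(W)$ be the group of all linear maps obtained in this way.

The projective image of $L$ is $\PSp(W)$. Hence the commutator subgroup of $L$ is that of $\Sp(W)$, which is $\Sp(W)$ itself. The scalars in $L$ come from $\ker\rho=\{\id,\Upsilon\}$, so they are $\pm1$. It follows that $L=\Sp(W)$.
\end{proof}

\subsection{Proof of the main results}\label{sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify the given symplectic space with $W=\Ext^1_\B(\chi,\unit)$, and put
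\[
Q=\rho^{-1}(\Gamma/\{\pm1\}).
\]
This is a finite subgroup of $\Aut^{br}(\B)\cong\BrPic(\C_n)$ containing $\Upsilon$. Let $\D_\Gamma$ be an extension of $\C_n$ associated with $Q$ by Theorem~\ref{thm:general}.

(i) By Corollary~\ref{cor:noinv}, $Q$ preserves no balancing of $\B$. By Theorem~\ref{thm:general}(i), $\Z(\D_\Gamma)$ is not pivotal.

(ii) By Theorem~\ref{thm:general}(ii) and Lemma~\ref{lem:action}, the cohomology of $\Z(\D_\Gamma)$ is $\Sym^{\mathrm{even}}(W)^\Gamma$. This equals $\Sym(W)^\Gamma$, because $-1\in\Gamma$.

(iii) The centralizer of $\Gamma/\{\pm1\}$ in $\PSp(W)$ is an algebraic group with Lie algebra $\mathfrak{sp}(W)^\Gamma\cong\Sym^2(W)^\Gamma$. If this space is zero, the centralizer is finite. Since $\ker\rho$ is finite, $Q$ then has finite centralizer, and Theorem~\ref{thm:general}(iii) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
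Let $I\subset\Sp_2(\CC)$ be the binary icosahedral group. Its ring of polynomial invariants is generated in degrees $12$, $20$ and $30$ \cite[Ch.~4]{Spr77}. For even $n$, take $W=(\CC^2)^{\oplus n}$, $\Gamma=I^n$ and $\D=\D_\Gamma$. Then $\Sym(W)^\Gamma$ vanishes in degrees $1$ through $11$. By Theorem~\ref{thm:main}, $\BrPic(\D)$ is finite, (ii) holds, and $\Z(\D)$ is not pivotal.

The category $\D$ is a graded extension of the spherical category $\C_n$, so it is unimodular \cite[Lem.~4.2]{CJN25}. A pivotal structure on a category Morita equivalent to $\D$ would induce one on $\Z(\D)$, which proves (iii).

By \cite{Shi16}, the class of the double dual in $\BrPic(\D)$ is nontrivial. Its square is trivial, because the fourth dual is conjugation by the distinguished invertible object \cite{ENO04}. This proves (i).

Finally, $H^\bullet(\Z(\D))$ is a Morita invariant and has Krull dimension $2n$. Different values of $n$ therefore give different Morita classes.
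\end{proof}

\begin{example}
The smallest base category is $\C_1$, the category of modules over Sweedler's Hopf algebra. Theorem~\ref{thm:main} gives a non-pivotal center with finite Brauer--Picard group for every non-cyclic finite subgroup $\Gamma\subset\mathrm{SL}_2(\CC)$. Indeed, such a subgroup contains $-1$ and has no quadratic invariant. The cohomology of the center is the coordinate ring of the corresponding Kleinian singularity of type $D$ or $E$.
\end{example}

\begin{remark}
For the extensions $\D_\Gamma$, it is already the first obstruction $O_1$ of \cite[\S6.1]{CJN25} that is nonzero. Suppose that it vanished. By Lemma~\ref{lem:cover}, the second obstruction $O_2\in H^2(G,\CC^\times)$ would vanish on a finite cover of $G$ with trivial center. The pulled back extension would be pivotal, contradicting Theorem~\ref{thm:general}(i) and Corollary~\ref{cor:noinv}.
\end{remark}

\begin{remark}\label{rem:fusion}
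For a fusion category $\C$ one may take $Q=\BrPic(\C)$ in Theorem~\ref{thm:general}, and the extension $\D$ is again a fusion category. A positive answer to Question~\ref{q:main} would therefore give a balancing of $\Z(\C)$ preserved by every braided autoequivalence. By Lemma~\ref{lem:upsilon}, every fermion of $\Z(\C)$ would have twist $-1$ for this balancing. Corollary~\ref{cor:main} shows that a proof cannot rely only on the finiteness of the Brauer--Picard group and the vanishing of cohomology in low degrees.
\end{remark}

\end{document}
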